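\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}

\DeclareMathOperator{\rank}{rank}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[The sizes of square-zero upper triangular matrices]{An asymptotic converse to Carlsson's rank conjecture and the sizes of square-zero upper triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the polynomial algebra in $r$ variables over a field $k$. We study the set of ranks of minimal free $DG$-$A$-modules whose homology is nonzero and finite dimensional. These ranks are even, and in characteristic $2$ they are at least $2^r$ by VandeBogert's proof of Carlsson's conjecture. We show that asymptotically there is no other restriction: over any field, every even integer $N\geq 2^r\big(1+40r(3/4)^{r/15}\big)$ occurs. In characteristic $2$ every even $N\geq 2^{r+1}$ also occurs, and in other characteristics every even $N\geq 2^r$ occurs when $r$ is large. For $r\leq 3$ we determine the set exactly. This answers two questions of \c{S}ent\"urk and \"Unl\"u on square-zero upper triangular matrices.
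\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

It is expected that $(\mathbb Z/p\mathbb Z)^r$ cannot act freely on a product of fewer than $r$ spheres. Spheres of equal dimension were treated by Carlsson \cite{Carlsson1982} and Adem--Browder \cite{AdemBrowder}, and primes that are large compared with the dimension by Hanke \cite{Hanke}. VandeBogert \cite{VandeBogert} recently settled the case $p=2$ by proving an algebraic conjecture of Carlsson, which we now recall.

Let $k$ be a field and $A=k[y_1,\ldots,y_r]$. We reverse the usual signs of the degrees, so that each $y_i$ has degree $1$. A \emph{free $DG$-$A$-module} is a finitely generated graded free $A$-module $M$ with an $A$-linear map $\partial$ of degree $1$ such that $\partial^2=0$. It is \emph{minimal} if $\partial M\subseteq (y_1,\ldots,y_r)M$. Write $\Sigma_r$ for the set of ranks of the minimal free $DG$-$A$-modules whose homology is nonzero and finite dimensional over $k$. All elements of $\Sigma_r$ are even. For $k=\mathbb F_2$, Carlsson's duality \cite{Carlsson1986} identifies $\Sigma_r$ with the set of nonzero values of $\dim_k H_*(C)$, where $C$ runs through the finite complexes of free $k[(\mathbb Z/2\mathbb Z)^r]$-modules.

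Carlsson conjectured that $\min\Sigma_r=2^r$ in characteristic $2$, and this is what VandeBogert proved. Avramov, Buchweitz, and Iyengar \cite{ABI} had obtained the same equality for $r\leq 3$ over every field. Iyengar and Walker \cite{IW} showed that it fails for $r\geq 8$ when the characteristic is not $2$.

These results concern the least element of $\Sigma_r$. The problem of finding the other elements was raised by \c{S}ent\"urk and \"Unl\"u \cite{SU} in geometric form. For $k$ algebraically closed, they consider morphisms from $\mathbb P^{r-1}_k$ to weighted varieties of square-zero upper triangular $N\times N$ matrices of rank $N/2$. They define a set of permutations $\MP(r,N)$ which is nonempty exactly when such a morphism exists, and every $N\in\Sigma_r$ gives one. In all their examples $2^{r-1}$ divides $N$. They ask whether $\MP(3,10)$ is nonempty, and whether the nonemptiness of $\MP(r,N)$ is governed by a periodicity \cite[Questions 2 and 3]{SU}. One might also expect a wide gap above $2^r$, like the gap between $2^r$ and $2^r+2^{r-1}$ that Charalambous, Evans, and Miller \cite{CEM} considered for resolutions of modules.

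In this paper we show that there is neither a period other than $2$ nor a gap proportional to $2^r$. Our main result, Theorem \ref{thm:main}, is that over every field $\Sigma_r$ contains all even integers
\[
N\geq 2^r\big(1+40r(3/4)^{r/15}\big).
\]
In characteristic $2$ this determines $\Sigma_r$, and the nonemptiness of $\MP(r,N)$, outside an interval whose length is an exponentially small fraction of $2^r$. In Theorem \ref{thm:small} we determine $\Sigma_r$ for $r\leq 3$; in particular $\MP(3,10)$ is nonempty. Theorem \ref{thm:char} gives the additional bounds $N\geq 2^{r+1}$ in characteristic $2$, for all $r$, and $N\geq 2^r$ in other characteristics, for large $r$.

All of these are existence results. We prove no new lower bound, we do not claim that our modules come from group actions, and we do not settle the problem on products of spheres for odd $p$.

The idea of joining Koszul complexes by elements of an exterior algebra is due to Iyengar and Walker \cite{IW}. Deformations of the Koszul differential were studied by Banks and VandeBogert \cite{BV}. The fact that a cubic element of an exterior algebra can have exponentially small homology, relative to the dimension of the algebra, is familiar in physics \cite{FGMS}. Our contribution is a way to perturb a long chain of Koszul complexes so that its minimal rank takes any prescribed value.

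In Section \ref{sec:notes} we pass from modules with weighted variables to matrices. The main results are proved in Section \ref{sec:main}, and Section \ref{sec:examples} contains examples and open problems.

\section{Some notes on weighted modules and matrices}\label{sec:notes}

It is convenient to allow variables of different degrees, and modules that are not minimal. We use the following notation.
\begin{itemize}
\item $S=k[x_1,\ldots,x_r]$, where $x_i$ has an integer degree $w_i\geq 1$, called its \emph{weight}, and $\mm=(x_1,\ldots,x_r)$.
\item An \emph{admissible module} is a finitely generated graded free $S$-module $M$ with an $S$-linear map $\partial$ of degree $1$ such that $\partial^2=0$ and $\dim_k H(M)<\infty$.
\item $\overline M=M/\mm M$ and $\beta(M)=\dim_k H(\overline M)$.
\end{itemize}
Whenever we mention $\MP(r,N)$, the field is assumed to be algebraically closed. By \cite[Section 3]{SU}, this set is nonempty if and only if there are integers $d_1\geq\dots\geq d_N$, an integer $m\geq 1$, and a strictly upper triangular $N\times N$ matrix $\psi$ over $A$ such that
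\begin{enumerate}[(I)]
\item $\psi^2=0$, and $\psi_{ij}$ is homogeneous of degree $m(d_i-d_j+1)$ for $i<j$,
\item $\psi$ has rank $N/2$ at every point of $k^r-\{0\}$.
\end{enumerate}
The next statement is essentially contained in the proof of \cite[Theorem 1]{SU}. We include the argument for completeness.

\begin{theorem}\label{thm:reduction}
Let $M$ be an admissible module, for some choice of weights, with $\beta(M)=N>0$. Then $N$ is even, $N\in\Sigma_r$, and $\MP(r,N)$ is nonempty.
\end{theorem}

\begin{proof}
The substitution $x_i\mapsto y_i^{w_i}$ makes $A$ a finitely generated free $S$-module. So $A\otimes_S M$ is admissible with the same $\beta$, and we may assume $S=A$.

Suppose that $\partial b\notin\mm M$ for a homogeneous $b\in M$. Then $b$ and $\partial b$ are nonzero in $\overline M$ and have different degrees, so they are part of a homogeneous basis. Dividing by the acyclic submodule that they span changes neither $H(M)$ nor $H(\overline M)$. Hence we may assume that $M$ is minimal, and then its rank is $N$.

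If a differential module is acyclic, so is its quotient by a nonzerodivisor. Applying this to $y_1,\ldots,y_r$, we see that $H(\overline M)\neq 0$ forces $H(M)\neq 0$. Thus $N\in\Sigma_r$. Now let $a\in k^r-\{0\}$, say with $a_1\neq 0$. Since $y_1$ is nilpotent on $H(M)$, the element $y_1-a_1$ acts invertibly on $H(M)$, and $M/(y_1-a_1)M$ is acyclic. So is its quotient by the remaining elements $y_i-a_i$. Therefore $\partial$ has rank $N/2$ at $a$.

Finally, order a homogeneous basis $b_1,\ldots,b_N$ by nondecreasing degree and put $d_i=-\deg b_i$. By minimality the matrix of $\partial$ is block upper triangular, with one diagonal block for each degree. Such a block has the form $\sum y_iT_i$, with constant matrices satisfying $T_i^2=0$ and $T_iT_j=-T_jT_i$. Any product of $r+1$ of the $T_i$ vanishes, so a constant change of basis makes them all strictly upper triangular. The resulting matrix satisfies (I) and (II) with $m=1$.
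\end{proof}

Conversely, a matrix satisfying (I) and (II) defines a differential module with a free flag, whose homology is nonzero and supported at the origin. For such modules the inequality $N\geq 2^r$ holds when $r\leq 3$ by \cite[Section 5]{ABI}, and in characteristic $2$ by \cite[Theorem A]{VandeBogert}. So these lower bounds apply to $\MP(r,N)$ as well as to $\Sigma_r$.

\section{Ranks of minimal modules}\label{sec:main}

Unless we say otherwise, $k$ is an arbitrary field. Weights will be chosen separately in each construction.

\subsection{Koszul complexes}
We fix the following notation.
\begin{itemize}
\item $\Lambda$ is the exterior algebra over $k$ on $\xi_1,\ldots,\xi_r$, with $\deg\xi_i=1-w_i$. Choosing weights is the same as choosing nonpositive degrees for the $\xi_i$.
\item An element of $\Lambda$ is \emph{even} or \emph{odd} if all its monomials have even or odd length, respectively. This is unrelated to the degree.
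\item $K=S\otimes_k\Lambda$ is the Koszul complex. Its differential is left multiplication by $\theta=\sum x_i\xi_i$.
\item $P$ is the $S$-linear involution of $K$ which is $1$ on even elements and $-1$ on odd elements.
\item For $a\in\Lambda$, the operator $\widehat a$ on $K$ is $v\mapsto av$ if $a$ is odd, and $v\mapsto aP(v)$ if $a$ is even.
\item $\rank a=\dim_k a\Lambda$.
\item If $a$ is even or odd and $a^2=0$, then $H(a)$ is the homology of left multiplication by $a$ on $\Lambda$, and $e(a)=\dim_k H(a)=2^r-2\rank a$.
\end{itemize}
The module $K$ is admissible and $\beta(K)=2^r$. Each operator $\widehat a$ anticommutes with $\theta$. Every odd element has square zero, and $H(a)$ is a left $\Lambda$-module. If $a$ and $a'$ are odd elements of two exterior algebras, then in their graded tensor product the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
H(a+a')=H(a)\otimes H(a').
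\end{equation}
In characteristic $2$ this holds for even square-zero elements as well.

\subsection{Operations on admissible modules}

\begin{lemma}\label{lem:cone}
Let $\varphi\colon M\to M'$ be a homogeneous $S$-linear map of admissible modules which commutes with the differentials. Let $\rho$ be the rank of the induced map $H(\overline M)\to H(\overline{M'})$. Then there is an admissible module $C$ with $\beta(C)=\beta(M)+\beta(M')-2\rho$.
\end{lemma}

\begin{proof}
Shift the grading of $M$ so that $\varphi$ has degree $1$, and give $C=M\oplus M'$ the differential $(v,v')\mapsto(-\partial v,\varphi v+\partial v')$. The claim follows from the exact homology sequences of $C$ and $\overline C$.
\end{proof}

\begin{lemma}\label{lem:operations}
Let $N,N'\in\Sigma_r$. Then
\begin{enumerate}[\upshape(i)]
\item $N+N'$ and $N+N'-2$ belong to $\Sigma_r$,
\item $2N\in\Sigma_{r+1}$,
\item $252N\in\Sigma_{r+8}$ if the characteristic of $k$ is not $2$.
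\end{enumerate}
\end{lemma}

\begin{proof}
Take minimal modules $M,M'$ of ranks $N,N'$, with bases in which the differentials are strictly upper triangular. The direct sum has rank $N+N'$. Send the last basis vector of $M$ to the first basis vector of $M'$, and the other basis vectors to zero. Both composites of this map with the differentials vanish, so Lemma \ref{lem:cone} applies with $\rho=1$. This proves (i).

Let $B$ be an admissible module in $s$ new variables, with an additional $\mathbb Z/2\mathbb Z$-grading for which its differential is odd, and let $P$ be the corresponding sign operator. Then $\partial\otimes 1+P\otimes\partial$ is a differential on $B\otimes_k M$. By the K\"unneth formula this module is admissible, and its $\beta$ is $\beta(B)N$. The Koszul complex in one variable gives (ii).

For (iii), take $s=8$ and let $B$ be the cone of multiplication by $\omega=\xi_1\xi_2+\xi_3\xi_4+\xi_5\xi_6+\xi_7\xi_8$ on $K$. This is the example of Iyengar and Walker. Outside characteristic $2$ each map $\omega\colon\Lambda^i\to\Lambda^{i+2}$ has maximal rank \cite{IW}. Hence $\rank\omega=1+8+28+56+28+8+1=130$ and $\beta(B)=512-260=252$.
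\end{proof}

These operations already give every sufficiently large even rank.

\begin{proposition}\label{prop:rough}
The set $\Sigma_r$ contains every even $N\geq 4(r+1)2^r$. If the characteristic of $k$ is not $2$ and $m=\lfloor r/8\rfloor\geq 1$, it contains every even $N\geq 504(m+128)(63/64)^m2^r$.
\end{proposition}

\begin{proof}
For the first claim put $b=2$, $m=r$, and $n_0=1$. For the second put $b=252$ and $n_0=2^{r-8m}\leq 128$. In both cases let $n=b^mn_0$. By Lemma \ref{lem:operations}, the set $\Sigma_r$ contains $n$ and the numbers
\[
2n-2b^i=b^i(2b^{m-i}n_0-2),\qquad 0\leq i<m.
\]
Let $N\geq 2b(m+n_0)n$ be even. Write $N=cn-2j$ with $0\leq 2j<n$, and write $j=\sum_{i<m}c_ib^i$ with $0\leq c_i<b$ for $i<m-1$ and $0\leq c_{m-1}<bn_0$. Then $c\geq 2b(m+n_0)\geq 2\sum c_i$, so
\[
N=\sum_{i<m}c_i(2n-2b^i)+\Big(c-2\sum_{i<m}c_i\Big)n
\]
is a sum of elements of $\Sigma_r$.
\end{proof}

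\subsection{Three variables and proof of the first result}

\begin{theorem}\label{thm:small}
For $1\leq r\leq 3$, the set $\Sigma_r$ consists of the even integers $N\geq 2^r$. These are also exactly the integers for which $\MP(r,N)$ is nonempty.
\end{theorem}

\begin{proof}
The lower bound was recalled in Section \ref{sec:notes}. Lemma \ref{lem:operations} gives $2\in\Sigma_1$, $4,6\in\Sigma_2$, and $8,12,14\in\Sigma_3$. Since $\Sigma_r$ is closed under addition, it remains to show that $10\in\Sigma_3$.

Take the weights $(1,1,2)$, and let $K_j$ be a copy of $K$ with degrees raised by $j$. On $M=K_0\oplus K_1\oplus K_2$ define
\[
\partial(v_0,v_1,v_2)=\big(\theta v_0,\ \theta v_1+\xi_1\xi_2P(v_0),\ \theta v_2+\xi_1v_1+\xi_3v_0\big).
\]
This map has degree $1$. Its square vanishes because the three operators joining the copies anticommute with $\theta$ and $\xi_1\cdot\xi_1\xi_2=0$. The module $M$ has a filtration with quotients $K_j$, so it is admissible.

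On $\overline M$ the differential kills $\overline{K_2}$ and maps $\overline{K_1}$ onto $\xi_1\Lambda\subseteq\overline{K_2}$, which has dimension $4$. Modulo this image it kills $\xi_1\Lambda\subseteq\overline{K_0}$, and it sends $1,\xi_2,\xi_3,\xi_2\xi_3\in\overline{K_0}$ to
\[
(0,\xi_1\xi_2,\xi_3),\qquad (0,0,\xi_3\xi_2),\qquad (0,-\xi_1\xi_2\xi_3,0),\qquad 0.
\]
So its rank is $4+3=7$, and $\beta(M)=24-14=10$.
\end{proof}

\subsection{Chains of Koszul complexes}
Suppose that $L+1$ Koszul complexes are joined in a row by an odd element $\gamma$ with small homology. The two ends together contribute $2^r$ to $\beta$, while each link contributes only $e(\gamma)$. We can therefore afford a long chain, and use its interior to make corrections.

\begin{construction}\label{con:chain}
Let $\gamma\in\Lambda$ be odd and homogeneous of degree $-1$. A \emph{correction} for $\gamma$ is a pair $(b,b')$ of homogeneous elements of $\Lambda$, of degrees $-3$ and $-5$, such that each is even or odd and $\gamma b=\gamma b'=0$. We allow $b'=0$. The \emph{value} of the correction is
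\[
\rho(b,b')=\dim_k\big(bH(\gamma)+b'H(\gamma)\big).
\]
Take corrections $(b_i,b_i')$ for $0\leq i<g$ and an integer $L\geq 4g$. Let $K_j$ now be a copy of $K$ with degrees raised by $2j$, and put $M=K_0\oplus\dots\oplus K_L$. Define $\partial=\theta+\Gamma+B$, where
\begin{itemize}
\item $\theta$ acts on each copy,
\item $\Gamma$ is the sum of the maps $\widehat\gamma\colon K_j\to K_{j+1}$ for $0\leq j<L$,
\item $B$ is the sum of the maps $\widehat{b_i}\colon K_{4i+1}\to K_{4i+3}$ and $\widehat{b_i'}\colon K_{4i}\to K_{4i+3}$.
\end{itemize}
\end{construction}

\begin{proposition}\label{prop:chain}
The module $M$ of Construction \ref{con:chain} is admissible, and
\[
\beta(M)=2^r+L\,e(\gamma)-2\sum_{i<g}\rho(b_i,b_i').
\]
\end{proposition}

\begin{proof}
The components of $\Gamma$ and $B$ have degrees $2-1$, $4-3$, and $6-5$, so $\partial$ has degree $1$. Both $\Gamma$ and $B$ anticommute with $\theta$. We have $\Gamma^2=0$ because $\gamma$ is odd, and $\Gamma B=B\Gamma=0$ because $\gamma$ annihilates each $b_i$ and $b_i'$. Also $B^2=0$, since no target of a component of $B$ is a source of one. Thus $\partial^2=0$. The homology is finite dimensional because $M$ has a filtration with quotients $K_j$.

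The differential of $\overline M=\Lambda^{\oplus(L+1)}$ is $\Gamma+B$. It kills $\overline{K_L}$. On the other summands it is the direct sum of $L-3g$ copies of multiplication by $\gamma$ and of the $g$ maps
\begin{align*}
\overline{K_{4i}}\oplus\overline{K_{4i+1}}\oplus\overline{K_{4i+2}}&\longrightarrow\overline{K_{4i+1}}\oplus\overline{K_{4i+2}}\oplus\overline{K_{4i+3}},\\
(v_0,v_1,v_2)&\longmapsto\big(\gamma v_0,\ \gamma v_1,\ \gamma v_2+\widehat{b_i}v_1+\widehat{b_i'}v_0\big).
\end{align*}
Project the image of such a map to the first two coordinates. The projection has dimension $2\rank\gamma$. Since $P$ preserves $\ker\gamma$, the kernel of the projection is $\gamma\Lambda+b_i\ker\gamma+b_i'\ker\gamma$, which has dimension $\rank\gamma+\rho(b_i,b_i')$. So $\Gamma+B$ has rank $L\rank\gamma+\sum\rho(b_i,b_i')$. Subtracting twice this number from $(L+1)2^r$ gives the formula.
\end{proof}

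\subsection{Choice of the chain and proof of the main result}
We will first choose $\gamma$ and $L$ so that $2^r+L\,e(\gamma)$ is slightly larger than the desired rank, and then remove the difference with corrections. For the first step we need odd elements of approximately prescribed rank.
\begin{itemize}
\item For an odd element $a$ of an exterior algebra on $s$ generators, put $\delta(a)=2^{1-s}\rank a=1-2^{-s}e(a)$.
\end{itemize}
This number does not change when unused generators are added.

\begin{lemma}\label{lem:density}
For every real $t\in[0,1]$ and every integer $j\geq 0$, the exterior algebra on $3j$ generators contains an odd element $a$ with
\[
t-(3/4)^j\leq\delta(a)\leq t.
\]
\end{lemma}

\begin{proof}
For $j=0$ take $a=0$. Let $\eta_1,\eta_2,\eta_3$ be new generators. On their exterior algebra, which has dimension $8$, the element $\eta_1\eta_2\eta_3$ has homology of dimension $6$. Hence for odd $a$ we have
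\[
\delta(\eta_1\eta_2a)=\tfrac14\delta(a),\qquad \delta(a+\eta_1\eta_2\eta_3)=\tfrac14+\tfrac34\delta(a),
\]
where the second equality follows from \eqref{eq:kunneth}. If $t\leq 1/4$, apply the induction hypothesis to $4t$ and use the first operation. If $t>1/4$, apply it to $(4t-1)/3$ and use the second. In either case the error keeps its sign and is multiplied by at most $3/4$.
\end{proof}

Now fix integers $m\geq 2$ and $n\geq 2$ with $r=3m+4+n$. We name the generators of $\Lambda$ and choose their degrees as follows.
\begin{itemize}
\item $X_i,Y_i,Z_i$ for $0\leq i\leq m$ have degrees $0,-1,0$.
\item $U$ has degree $-3$.
\item $W_1,\ldots,W_n$ have degree $0$. They generate a subalgebra $F$, and we put $\pi=W_1\cdots W_n$.
\end{itemize}
Given a nonzero odd element $a$ in the generators $W_2,\ldots,W_n$, set $c=W_1a$ and
\begin{equation}\label{eq:gamma}
\gamma=X_0Y_0Z_0\,c+\sum_{i=1}^m X_iY_iZ_i.
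\end{equation}
This element is odd and homogeneous of degree $-1$. Put $q=2^{m+1}$.

\begin{lemma}\label{lem:values}
We have $e(\gamma)=6^m2^n(16-\delta(a))$. Moreover, $\gamma$ has
\begin{enumerate}[\upshape(i)]
\item corrections with values $\rho_0,\ldots,\rho_n$, where $\rho_0=q$ and $2^jq\leq\rho_j\leq 2^{j+1}q$,
\item a correction with value $2q-2^i$ for each $0\leq i\leq m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_i$ be the homology of the $i$th summand of \eqref{eq:gamma}, on the algebra generated by $X_i,Y_i,Z_i$ when $i\geq 1$, and on the algebra generated by $X_0,Y_0,Z_0$ and $F$ when $i=0$. By \eqref{eq:kunneth},
\[
H(\gamma)=H_0\otimes H_1\otimes\dots\otimes H_m\otimes(k\oplus kU).
\]
Let $T_i$ be the span of $X_i$, $Y_i$, $Z_i$, $X_iY_i$, $X_iZ_i$, $Y_iZ_i$. Then $H_i=T_i$ for $i\geq 1$, and
\[
H_0=\ker(c\colon F\to F)\ \oplus\ (T_0\otimes F)\ \oplus\ X_0Y_0Z_0\,(F/cF).
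\]
Since $\dim_k cF=2^{n-2}\delta(a)$, we get $\dim_k H_0=2^{n-1}(16-\delta(a))$. This gives the formula for $e(\gamma)$.

The image of a monomial acting on $H(\gamma)$ is the tensor product of the images of its factors. The image of $U$ is a line. For $i\geq 1$, the images of $X_i$, $Y_i$, $Z_i$ on $H_i$ are the three coordinate planes in the span of $X_iY_i$, $X_iZ_i$, $Y_iZ_i$. Any two of them meet in a line.

Let $\mu\in F$ be a monomial of length $n-j$, so that $\dim_k\mu F=2^j$. Then
\[
X_0\mu H_0=X_0\,\mu\ker c\ \oplus\ X_0Y_0\,\mu F\ \oplus\ X_0Z_0\,\mu F\ \oplus\ X_0Y_0Z_0\,\mu(F/cF)
\]
has dimension between $2^{j+1}$ and $2^{j+2}$. Since $c\neq 0$, its kernel contains no unit and $cF$ contains the socle element $\pi$. So for $\mu=\pi$ the first and last summands vanish. In the same way $Z_0\pi H_0$ is spanned by $X_0Z_0\pi$ and $Y_0Z_0\pi$. Thus $X_0\pi H_0$ and $Z_0\pi H_0$ are planes which meet in a line.

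A monomial containing one of $X_i,Y_i,Z_i$ for every $i$ annihilates $\gamma$. For (i), take
\[
b=U\mu X_0X_1\cdots X_m,\qquad b'=0.
\]
The value is $2^m\dim_k X_0\mu H_0$, which satisfies the stated conditions. For (ii), take
\[
b=U\pi X_0X_1\cdots X_m,\qquad b'=U\pi V_0Y_1Y_2V_3\cdots V_m,
\]
where $V_l=X_l$ for exactly $i$ of the $m-1$ indices $l\in\{0,3,\ldots,m\}$, and $V_l=Z_l$ for the others. These elements have degrees $-3$ and $-5$. Both images have dimension $q$. Their intersection is the tensor product of the intersections of their factors, so it has dimension $2^i$.
\end{proof}

\begin{lemma}\label{lem:sums}
Put $R_0=2q(m+2)$. Every integer $R\geq R_0$ is the sum of the values of at most
\[
\frac{R-R_0}{2^nq}+3r
\]
corrections for $\gamma$, with repetitions allowed.
\end{lemma}

\begin{proof}
Divide $R-R_0+q-1$ by $\rho_n$, divide the remainder by $\rho_{n-1}$, and continue down to $\rho_0=q$. This gives
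\[
R=\sum_{j=0}^n c_j\rho_j+(R_0-s)\qquad\text{with } 0\leq s<q.
\]
Here $c_n\leq (R-R_0)/(2^nq)+1$, and $c_j\leq 3$ for $j<n$ because $\rho_{j+1}\leq 4\rho_j$.

Write $s$ in binary, replacing $2^m$ by $2^{m-1}+2^{m-1}$ if it occurs. We obtain $s=2^{i_1}+\dots+2^{i_l}$ with $l\leq m+2$ and all exponents at most $m-1$. Then
\[
R_0-s=(2q-2^{i_1})+\dots+(2q-2^{i_l})+2(m+2-l)\,q
\]
is a sum of at most $2(m+2)$ values. The bound follows from $1+3n+2(m+2)\leq 3r$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $k$ be any field and $r\geq 1$. Every even integer
\[
N\geq 2^r\big(1+40r(3/4)^{r/15}\big)
\]
belongs to $\Sigma_r$. In particular, $\MP(r,N)$ is nonempty for all such $N$.
\end{theorem}

\begin{proof}
If $r<44$, then $40r(3/4)^{r/15}>16r\geq 4(r+1)$, and Proposition \ref{prop:rough} applies. Assume $r\geq 44$, and put
\[
m=\Big\lfloor\frac{r-14}{15}\Big\rfloor\geq 2,\qquad n=r-3m-4,\qquad u=6^m2^n=2^{r-4}(3/4)^m.
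\]
Then $n-1\geq 3(4m+3)$. Since $m>r/15-2$, the hypothesis gives
\[
N-2^r\geq 40r\cdot\tfrac{9}{16}\,(3/4)^m2^r=360\,ru.
\]
Let $E=N-2^r+2R_0$, with $R_0$ as in Lemma \ref{lem:sums}, and set
\[
L=\Big\lfloor\frac{E}{15u}\Big\rfloor\geq 24r,\qquad t=16-\frac{E}{Lu}.
\]
As $L\geq 30$, we have $1/2\leq t\leq 1$. Note that $(3/4)^4<1/3$ and $(3/4)^3<1/2$. So Lemma \ref{lem:density}, with $j=4m+3$, gives an odd element $a$ in the generators $W_2,\ldots,W_n$ such that
\[
0\leq t-\delta(a)\leq\tfrac12\,3^{-m}.
\]
In particular $a\neq 0$. Define $\gamma$ by \eqref{eq:gamma}, and put
\[
R=\tfrac12\big(2^r+L\,e(\gamma)-N\big).
\]
This is an integer because $N$ and $e(\gamma)$ are even. By Lemma \ref{lem:values} we have $L\,e(\gamma)=E+Lu(t-\delta(a))$, and therefore
\[
0\leq R-R_0=\tfrac12Lu\big(t-\delta(a)\big)\leq\tfrac14L\,2^{m+n}=\tfrac18L\,2^nq.
\]
By Lemma \ref{lem:sums}, the number $R$ is the sum of the values of $g$ corrections, where $g\leq L/8+3r\leq L/4$. So Construction \ref{con:chain} applies. By Proposition \ref{prop:chain} it produces an admissible module with $\beta=2^r+L\,e(\gamma)-2R=N$, and Theorem \ref{thm:reduction} completes the proof.
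\end{proof}

\subsection{Bounds that depend on the characteristic}
In characteristic $2$ a quadratic element can play the role of $\gamma$, which gives a better bound for moderate $r$. In other characteristics the error term in Theorem \ref{thm:main} can be removed for large $r$.

\begin{theorem}\label{thm:char}
If the characteristic of $k$ is $2$, then $\Sigma_r$ contains $2^r+L\,2^{\lceil r/2\rceil}$ for all $L\geq 0$, and it contains every even $N\geq 2^{r+1}$. If the characteristic is not $2$ and $r\geq 7000$, then $\Sigma_r$ contains every even $N\geq 2^r$.
\end{theorem}

\begin{proof}
The second statement follows from Proposition \ref{prop:rough}, since the expression $504(m+128)(63/64)^m$ decreases with $m$ and is less than $1$ for $m=875$.

Assume that the characteristic is $2$. By Theorem \ref{thm:small} we may assume $r\geq 4$. Put $m=\lfloor r/2\rfloor$. Call the variables $x_i,z_i$ for $1\leq i\leq m$, all of weight $1$, and add a variable $x_0$ of weight $2$ if $r$ is odd. Call the corresponding exterior generators $\xi_i,\eta_i$. The element $\omega=\sum_{i=1}^m\xi_i\eta_i$ has square zero and degree $0$. By \eqref{eq:kunneth} we have $e(\omega)=2^{\lceil r/2\rceil}$, and we denote this number by $e$.

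Let $K_j$ be $K$ with degrees raised by $j$. Give $M=K_0\oplus\dots\oplus K_L$ the differential formed by $\theta$ and the maps $\omega\colon K_j\to K_{j+1}$. Then $M$ is admissible and
\[
\beta(M)=(L+1)2^r-2L\rank\omega=2^r+Le.
\]
This proves the first claim. For the second we take $L\geq 1$, so that $\overline{K_L}$ contributes the direct summand $\Lambda/\omega\Lambda$ to $H(\overline M)$. Fix $0\leq\rho<e/2$. We will map a Koszul complex to $K_L$ so that its image in this summand has dimension $\rho$.

Let $J$ be the ordered set $2<3<\dots<m$, with $0$ added as its last element when $r$ is odd. It has $s=\lceil r/2\rceil-1$ elements, and $2^s=e/2$. For $Q\subseteq J$ and $j\in Q$, let $\mu_j$ be the product of $\xi_j$ and of all $\xi_i$ such that $i\in J-Q$ precedes $j$. Let $I$ be the ideal generated by the $\mu_j$ in the exterior algebra on $\{\xi_i\mid i\in J\}$. If $j$ is the $l$th element of $J$, then exactly $2^{s-l}$ monomials are divisible by $\mu_j$ and by no earlier generator of $I$. Choosing $Q$ according to the binary digits of $\rho$, we arrange that $\dim_k I=\rho$.

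Let $K'$ be the Koszul complex in which $z_i$ is replaced by $z_i^2$ for $2\leq i\leq m$, with corresponding exterior generators $\eta_i'$ of degree $-1$. There are two chain maps from the Koszul complex on $z_i^2$ to the Koszul complex on $z_i$, of degrees $1$ and $0$:
\[
f_i\colon\ 1\mapsto z_i,\ \ \eta_i'\mapsto\eta_i,\qquad\qquad g_i\colon\ 1\mapsto\eta_i,\ \ \eta_i'\mapsto 0.
\]
Let $\varphi_0\colon K'\to K$ be the tensor product of $f_2,\ldots,f_m$ with the identity on the other factors. For $2\leq j\leq m$, define $\varphi_j$ in the same way with $g_j$ in place of $f_j$. The generator $\xi_0$ has degree $-1$ and occurs only in $\mu_0$. Hence $\varphi=\sum_{j\in Q}\mu_j\varphi_j$ is a homogeneous chain map of degree $m-2$.

Modulo $\mm$, each $\varphi_j$ sends one monomial in $\eta_2',\ldots,\eta_m'$ to $\eta=\eta_2\cdots\eta_m$ and kills the others. Different indices $j$ select different monomials. So the image of $\varphi$ modulo $\mm$ is
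\[
\eta I\oplus\xi_1\eta I\oplus\eta_1\eta I\oplus\xi_1\eta_1\eta I.
\]
On $\eta I$ the element $\omega$ acts as $\xi_1\eta_1$, hence injectively. Since $\omega^2=0$, it follows that $\eta I\cap\omega\Lambda=0$. The other three summands lie in $\omega\Lambda$ as long as the monomials of $I$ involve one of $\xi_2,\ldots,\xi_m$. Indeed, for $2\leq j\leq m$, $\zeta\in\{\xi_1,\eta_1,\xi_1\eta_1\}$, and any $v$, we have
\[
\zeta\,\eta\,\xi_jv=\omega\cdot\zeta\,(\eta/\eta_j)\,v.
\]
The only possible exception is the monomial $\xi_0$. It belongs to $I$ only if $r$ is odd and $Q=J$, that is, $\rho=e/2-1$. Apart from that case, the image of $\varphi$ in $\Lambda/\omega\Lambda$ has dimension $\rho$.

In the exceptional case we replace $\mu_0=\xi_0$ by $\xi_0\xi_1$. The monomials of $I$ other than $\xi_0$ then contribute $\rho-1$ dimensions, as above. The remaining part of the image is spanned by $\xi_0\xi_1\eta_1\eta\in\omega\Lambda$ and by $\xi_0\xi_1\eta$. The latter is a cycle for $\omega$ which is nonzero in $H(\omega)$ by \eqref{eq:kunneth}. It is independent of $\eta I$ modulo $\omega\Lambda$, because $\omega$ is injective on $\eta I$. So the image again has dimension $\rho$.

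Apply Lemma \ref{lem:cone} to $\varphi\colon K'\to K_L\subseteq M$. It shows that $2^{r+1}+Le-2\rho\in\Sigma_r$ for all $L\geq 1$ and $0\leq\rho<e/2$. These are all the even integers greater than $2^{r+1}$, and $K\oplus K$ has rank $2^{r+1}$.
\end{proof}

\section{Examples and Problems}\label{sec:examples}

We first give a matrix that shows directly that $\MP(3,10)$ is nonempty.

\begin{example}\label{ex:ten}
For $r=3$, $N=10$, and $d=(0,0,0,-1,-1,-1,-2,-2,-3,-3)$, let
\[
\psi(x,y,z)=
\left[
\begin{array}{cccccccccc}
0&x&y&z^2&0&0&0&0&0&0\\
0&0&0&-xy&y^2&0&yz^2&0&-z^4&0\\
0&0&0&x^2&-xy&z^2&-xz^2&0&0&0\\
0&0&0&0&0&-y&0&0&xz^2&0\\
0&0&0&0&0&-x&0&z^2&0&0\\
0&0&0&0&0&0&0&0&0&xz^2\\
0&0&0&0&0&0&0&-y&x^2&z^2\\
0&0&0&0&0&0&0&0&0&x^2\\
0&0&0&0&0&0&0&0&0&y\\
0&0&0&0&0&0&0&0&0&0
\end{array}
\right].
\]
Multiplying out gives $\psi^2=0$. The minor with rows $1,3,5,7,8$ and columns $2,4,6,9,10$ is $-x^8$. The minor with rows $1,2,4,7,9$ and columns $3,5,6,8,10$ is $y^6$. When $x=y=0$, five powers of $z$ remain, in distinct rows and columns. So $\psi$ has rank $5$ at every point of $\mathbb P^2_k$, in every characteristic.
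\end{example}

A chain with one link and no corrections already has rank very close to $2^r$.

\begin{example}\label{ex:near}
Let $r=3m$ and $\gamma=\sum_{i=1}^mX_iY_iZ_i$, with degrees as in \eqref{eq:gamma}. Taking $L=1$ and $g=0$ in Proposition \ref{prop:chain} gives $2^r+6^{r/3}\in\Sigma_r$ over every field.
\end{example}

In characteristic $2$, Theorem \ref{thm:char} shows that the gap above $2^r$ is at most $2^{\lceil r/2\rceil}$. Example \ref{ex:ten} shows that this is not the exact value for $r=3$. We know no lower bound for the gap other than $2$.

\begin{question}
In characteristic $2$, does the difference between the two smallest elements of $\Sigma_r$ grow exponentially with $r$? Is $18\in\Sigma_4$?
\end{question}

Our constructions ignore the multiplicative structure on the cochains of a space. That structure might restore a gap.

\begin{question}
Is there a constant $\varepsilon>0$ with the following property? Whenever $(\mathbb Z/2\mathbb Z)^r$ acts freely on a nonempty finite complex, the total mod $2$ Betti number of the complex is either $2^r$ or at least $(1+\varepsilon)2^r$.
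\end{question}

By Theorem \ref{thm:main}, a positive answer cannot be deduced from the finiteness and freeness of the equivariant chain complex alone.

\end{document}
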